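\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathrm R}
\newcommand{\sd}{\mathcal D}
\newcommand{\stt}{\mathcal T}
\newcommand{\so}{\mathcal O}
\newcommand{\Hhom}{\mathcal{H}om}
\newcommand{\proeet}{\text{\rm pro\'et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\colim}{colim}

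\begin{document}
\title[Pro-\'etale duality via the diagonal]
{Duality for $p$-adic geometric pro-\'etale cohomology via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez, Gilles and Nizio{\l} established Poincar\'e duality, in Topological
Vector Spaces, for the $p$-adic geometric pro-\'etale cohomology of smooth
partially proper rigid analytic varieties. We give a short proof that uses no
$p$-adic Hodge theory: the only variety whose cohomology has to be known is the
projective line. The inverse of the duality map is written down from the class
of the diagonal. The K\"unneth formula, which such arguments usually require and
which fails here, is replaced by a trace map that is natural in all sheaves
satisfying the projective bundle formula. The proof works over any complete
algebraically closed extension of $\Q_p$, and for local systems with rational,
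integral or torsion coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$. The
case of primary interest is the completed algebraic closure of a discretely
valued field $K$ with perfect residue field.

\subsection{The duality statement}
Let $X$ be a smooth partially proper rigid analytic variety over $C$, of pure
dimension $d$. The groups $H^i_{\proeet}(X,\Q_p)$ and
$H^{2d-i}_{\proeet,c}(X,\Q_p(d))$ need not be dual to each other, even for the
open disc. Colmez, Gilles and Nizio{\l} discovered that duality is restored when
the base is allowed to vary. For a strictly totally disconnected perfectoid
space $S$ over $C$, put
\begin{equation}\label{def-R}
\begin{aligned}
\mathbb R_{\proeet}(X,\Q_p)(S)&:=\R\Gamma_{\proeet}(X_S,\Q_p),\\
\mathbb R_{\proeet,c}(X,\Q_p)(S)&:=\big[\R\Gamma_{\proeet}(X_S,\Q_p)\to
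\colim_U\R\Gamma_{\proeet}((X\setminus U)_S,\Q_p)\big].
\end{aligned}
\end{equation}
The brackets denote the mapping fiber, and $U$ runs over the quasi-compact opens
of $X$. With the condensed structure supplied by the pro-\'etale site, these
presheaves are Topological Vector Spaces (TVS's) in the sense of \cite{CN}; the
definition is recalled in Section~\ref{sec-TVS}.

\begin{theorem}\label{main}
There is a natural quasi-isomorphism of {\rm TVS}'s
$$
\mathbb R_{\proeet}(X,\Q_p)\isoto
\R\Hhom_{\rm TVS}\big(\mathbb R_{\proeet,c}(X,\Q_p(d))[2d],\Q_p\big),
$$
given by cup product followed by a trace map.
\end{theorem}

For $X$ defined over $K$, this is the main theorem of \cite{CGN}.

\subsection{The main result}
Our purpose is to give an elementary proof of Theorem~\ref{main}. We deduce it,
by an application of the Yoneda Lemma, from the following statement about
sheaves on the big pro-\'etale site of $C$.

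\begin{theorem}\label{main-sheaf}
Let $f:X\to\Spa(C)$ be smooth and partially proper, of pure dimension $d$. Let
$\Lambda$ be $\Z/p^n$, $\Z_p$ or $\Q_p$. There is a canonical trace
$\Tr_X:\R f_!\Lambda(d)[2d]\to\Lambda$. For every pro-\'etale $\Lambda$-local
system $L$ on $X$, it induces a quasi-isomorphism
$$
\R f_*L^\vee\isoto\R\Hhom_\Lambda\big(\R f_!L(d)[2d],\Lambda\big).
$$
\end{theorem}

Apart from generalities on the pro-\'etale topology, the proof has two inputs,
both classical: the \'etale cohomology of $\mathbb P^1$, and the fact that $X$
is locally finite \'etale over an open subset of $\mathbb A^d$. It uses no
period ring, comparison theorem, coherent duality, finiteness theorem or
computation of Ext-groups of Banach--Colmez spaces.

\subsection{Duality on a product of projective lines}
The heart of the proof takes place on $P=(\mathbb P^1)^d$. Write $f$ for its
structure map and $\omega=\Lambda(d)[2d]$, and let all functors be derived. If
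$t:U\to P$ is one of the local charts just mentioned, and $F$ is the direct
image with compact support of $\omega$ under $t$, then duality for $U$ says that
$$
\gamma:\Hom(F,\omega)\to\Hom(f_*F,\Lambda),\qquad a\mapsto\tr\circ f_*(a),
$$
is bijective, in every degree and over every base $S$. The class of the diagonal
gives a morphism $\eta:F\to f^*f_*F\otimes\omega$, and hence a candidate
$\delta(\lambda)=(f^*\lambda\otimes\omega)\circ\eta$ for the inverse. The
relation $\delta\gamma=\id$ holds because the diagonal has trace $1$.

The relation $\gamma\delta=\id$ is usually obtained by decomposing the diagonal
with the K\"unneth formula. That formula is false for sheaves on the big site
(see \cite[Sec.\,1.2]{LNRZ}). However, all one needs is to move $\lambda$ past
the trace. Now every complex $N$ satisfying the projective bundle formula has a
trace $\tr_N:f_*(f^*N\otimes\omega)\to N$, namely the top coefficient, and these
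traces commute with \emph{all} morphisms between such complexes. The key
observation is that $N=f_*F$ satisfies the projective bundle formula: $F$ does,
and on a big site every direct image commutes with base change. Thus
$$
\gamma\delta(\lambda)=\lambda\circ(\tr_{f_*F}\circ f_*\eta).
$$
The term in parentheses is the trace of the diagonal along the other projection,
which is again $1$. We never need to know what $f_*F$ looks like.

\subsection{Passage to general varieties and to TVS's}
Both sides of Theorem~\ref{main-sheaf} are sheaves on the Berkovich space of
$X$, so it remains to glue the traces attached to the charts. Local duality
reduces this to evaluating them on the class of a point. Finally, the functor
from sheaves to TVS's preserves internal Hom's. This is \cite[Th.\,1.1(1)]{CN},
and we include its short proof.

\subsection{Related work}
The proof in \cite{CGN} lifts cohomology to solid quasi-coherent sheaves on the
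Fargues--Fontaine curve. It reduces their duality to Hyodo--Kato and Serre
dualities by the syntomic comparison theorem, and then descends to TVS's using
functional analysis and the Ext-computations of Ansch\"utz--Le Bras \cite{ALB}.
A variant, also based on Hyodo--Kato and de Rham dualities, appears in
\cite[Sec.\,6]{CGLN}. Ansch\"utz, Le Bras and Mann \cite{ALBM} obtain duality on
the curve from a six-functor formalism. They descend it to sheaves, for
varieties defined over $K$, with the help of the Hyodo--Kato comparison. For $X$
proper and $\Lambda=\Q_p$, Theorem~\ref{main-sheaf} is proved in \cite{ALBM} and
by Li, Nizio{\l}, Reinecke and Zavyalov \cite{LNRZ}, again through the curve. To
our knowledge, the theorem is new in the generality stated.

Several ideas used below come from elsewhere. Reducing duality to a trace and a
diagonal class on the projective line is the method of Zavyalov \cite{Zav2}. The
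related diagrammatic proofs of Li--Reinecke--Zavyalov \cite{LRZ} and of
\cite{LNRZ}, for proper varieties, are the closest predecessors of ours. Both
rely on a K\"unneth formula, which is the reason why \cite{LNRZ} passes to the
curve. Sheaves satisfying the projective bundle formula were singled out by
Annala--Iwasa \cite{AI}. The principle that duality can be derived from
$\mathbb P^1$ without $\mathbb A^1$-invariance underlies the work of
Annala--Hoyois--Iwasa \cite{AHI} and Tang \cite{Tan} on schemes. Constructing
the trace from local charts goes back to \cite[Exp.\,XVIII]{SGA4} and, for
analytic spaces, to Berkovich \cite[Sec.\,7.2]{Ber}. What we add is the
observation that, on the big site, the projective bundle formula for $f_*F$ is
automatic and can take the place of the K\"unneth formula.

We do not reprove the other results of \cite{CGN}, such as the duality and
K\"unneth formula on the Fargues--Fontaine curve or the short exact sequence for
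Stein varieties.

\subsubsection*{Notation and conventions}
Rigid analytic varieties are regarded as adic spaces. From now on they are
partially proper over $C$, and in particular separated and taut. We write $[X]$
for the Berkovich space of $X$, a locally compact Hausdorff quotient of $|X|$. A
\emph{wide open} of $X$ is the preimage of an open subset of $[X]$; it is again
partially proper. If $Z\subset[X]$ is closed, $X\setminus Z$ is the
complementary wide open.

We write ${\rm Perf}_C$ for the category of affinoid perfectoid spaces over $C$,
and ${\rm sPerf}_C$ for the subcategory of strictly totally disconnected ones. A
cut-off cardinal is fixed as in \cite[Sec.\,4]{Sch}. The ring $\Lambda$ is
$\Z/p^n$, $\Z_p$ or $\Q_p$, and the same letter denotes the sheaf
$S\mapsto\mathcal C(|S|,\Lambda)$. We set
$$
P:=(\mathbb P^1_C)^d,\qquad\omega:=\Lambda(d)[2d].
$$
Direct images, tensor products and internal Hom's of sheaves are always derived,
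and we omit $\R$ and $\mathrm L$ from their notation. The symbol $\Hom$ denotes
morphisms in the homotopy category.

\section{Sheaves on the big pro-\'etale site}

This section collects the standard material that we need.

\subsection{Direct images}
Let $\stt$ be the topos of pro-\'etale sheaves on ${\rm Perf}_C$, with final
object $*=\Spa(C,\so_C)$. A rigid analytic variety $X$ defines an object of
$\stt$, and we put $X_Y:=X\times Y$ for $Y\in\stt$. Let $\sd(Y)$ be the derived
$\infty$-category of $\Lambda$-modules in $\stt_{/Y}$. For $u:Y'\to Y$, the
restriction functor $u^*$ has a right adjoint $u_*$ and an exact left adjoint
$u_\natural$. We use the following facts.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item The functors $u_*$, $u_\natural$ and $\Hhom$ commute with arbitrary base
change. This holds for the slices of any topos.
\item The category ${\rm sPerf}_C$ is a basis of $\stt$. For
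$S\in{\rm sPerf}_C$, the set $\pi_0(S)$ is profinite, and each connected
component is of the form $\Spa(C',C'^+)$ with $C'$ algebraically closed.
\'Etale covers of $S$ split, and affinoid pro-\'etale $S$-spaces again lie in
${\rm sPerf}_C$ \cite[Sec.\,7]{Sch}.
\item If $u$ is quasi-compact and quasi-separated (qcqs), then $u_*$ commutes
with filtered colimits of uniformly bounded below complexes. So does
$\R\Gamma(S,-)$ for $S\in{\rm Perf}_C$ \cite[Exp.\,VI, Sec.\,5]{SGA4}.
\item We have $\Z_p\simeq\R\lim_n\Z/p^n$ and $\Q_p=\Z_p[1/p]$ as sheaves. For
$S\in{\rm Perf}_C$, the cohomology of $\Z/p^n$ on $X_S$ is \'etale cohomology
\cite[Prop.\,14.7, Prop.\,14.8, Lemma 15.6]{Sch}.
\end{enumerate}

A \emph{local system} is a sheaf of $\Lambda$-modules that is locally free of
finite rank. The rank need not be constant.

\begin{definition}
A sheaf on $Y$ is \emph{ind-lisse} if its restriction to every
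$S\in{\rm sPerf}_C$ over $Y$ is a filtered colimit of local systems. We use the
same word for shifts of such sheaves.
\end{definition}

\begin{lemma}[Projection formula]\label{proj}
Let $u:Y'\to Y$ be qcqs, let $F\in\sd(Y)$ be ind-lisse, and let
$G\in\sd^+(Y')$. Then $F\otimes u_*G\to u_*(u^*F\otimes G)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (T1) and (T2), we may assume that $F$ is a filtered colimit of local systems.
By (T3), we may assume that it is a local system. The claim is local on $Y$, and
it is clear for $F=\Lambda^r$.
\end{proof}

\subsection{Supports}
Let $X$ be a variety, $Z\subset[X]$ a closed subset, and
$j:X\setminus Z\to X$ the inclusion. On $X$, or on any $X_Y$, we put
$$
\Lambda_Z:=\Lambda/j_\natural\Lambda,\qquad
\Gamma_ZG:=\Hhom(\Lambda_Z,G)=[G\to j_*j^*G].
$$
Thus $H^i_Z(X,G)=\Hom(\Lambda_Z,G[i])$. Cup products with supports come from the
isomorphism $\Lambda_Z\otimes\Lambda_{Z'}\simeq\Lambda_{Z\cap Z'}$. If
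$i:Z\to X$ is Zariski closed, then
\begin{equation}\label{closed}
\Lambda_Z\isoto i_*\Lambda\qquad\text{for }\Lambda=\Z/p^n.
\end{equation}
Indeed, for $S\in{\rm sPerf}_C$ over $X$, the space $S\times_XZ$ is the
intersection of its open and closed neighborhoods in $S$. So the derived
sections of either side over $S$ are the locally constant functions on
$S\times_XZ$.

For the projection $f:X_Y\to Y$ and $G\in\sd^+(X_Y)$, define
\begin{equation}\label{shriek}
f_!G:=\colim_Zf_*\Gamma_ZG,\qquad Z\subset[X]\text{ compact}.
\end{equation}
By (T1), this commutes with base change in $Y$.

Let $k:U\to X$ be a wide open, with structure map $f_U$. If a complex $N$ on
$X_Y$ vanishes outside a compact set $Z\subset[U]$, then
\begin{equation}\label{excision}
k_\natural k^*N\isoto N\isoto k_*k^*N,
\end{equation}
as one checks on $U$ and on $X\setminus Z$. Consequently
$f_{U!}G=\colim_{Z\subset[U]}f_*\Gamma_ZG$, and this is covariant in $U$.

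\begin{lemma}\label{cosheaf}
For $G\in\sd^+(X)$, the functor $U\mapsto f_{U!}G$ is a cosheaf on $[X]$ with
values in $\sd(*)$.
\end{lemma}

\begin{proof}
It suffices to treat the empty set, filtered unions, and unions of two opens.
The first case is trivial and the second follows from the compactness of $Z$.
For compact sets $Z_i\subset[U_i]$, $i=1,2$, we have the Mayer--Vietoris
triangle
$$
\Gamma_{Z_1\cap Z_2}G\to\Gamma_{Z_1}G\oplus\Gamma_{Z_2}G\to
\Gamma_{Z_1\cup Z_2}G.
$$
Since $[X]$ is locally compact Hausdorff, the sets $Z_1\cap Z_2$ and
$Z_1\cup Z_2$ are cofinal among the compact subsets of $[U_1\cap U_2]$ and
$[U_1\cup U_2]$, respectively. Apply $f_*$ and pass to the colimit.
\end{proof}

\subsection{Chern classes}
Let $s$ be a section of a line bundle $\mathcal L$ on $X$, with zero locus $Z$.
The pair $(\mathcal L,s)$ defines a class in $H^1_Z(X,\mathbb G_m)$. The Kummer
sequence
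$0\to\Z_p(1)\to\lim_{x\mapsto x^p}\mathbb G_m\to\mathbb G_m\to0$
turns it into a class
$$
c(s)\in H^2_Z(X,\Lambda(1))
$$
lifting $c_1(\mathcal L)$. This class depends only on the isomorphism class of
$(\mathcal L,s)$, and it is compatible with pullback and with change of
coefficients.

Let $h_i\in H^2(P,\Lambda(1))$ be the pullback of $c_1(\so(1))$ from the $i$-th
factor. For $I\subset\{1,\dots,d\}$, put $h_I=\prod_{i\in I}h_i$.

\begin{proposition}[Projective bundle formula]\label{pbf}
For $Y\in\stt$ and $q:P_Y\to Y$, the classes $h_I$ induce an isomorphism
$\bigoplus_I\Lambda(-|I|)[-2|I|]\isoto q_*\Lambda$.
\end{proposition}

\begin{proof}
By induction we may assume that $d=1$, and by (T3) and (T4) that
$\Lambda=\Z/p^n$. We must compare sections over $S\in{\rm sPerf}_C$. By (T4), it
is enough to prove the same formula on the \'etale site of $S$, which can be
done on stalks. By \cite[Prop.\,14.9]{Sch}, the stalks of the direct image are
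the \'etale cohomology of $\mathbb P^1$ over geometric points $\Spa(C',C'^+)$.
By Huber's comparison theorem for proper morphisms of schemes and torsion
coefficients \cite[Th.\,3.7.2]{Hub}, this is the \'etale cohomology of the
scheme $\mathbb P^1_{C'}$. The latter is free on $1$ and $c_1(\so(1))$.
\end{proof}

\section{Duality on a product of projective lines}

We now prove duality on $P$ for ind-lisse coefficients
(Theorem~\ref{core}). This is the main step of the paper.

\subsection{Trace maps}
For $q:P_Y\to Y$ and $N\in\sd(Y)$, consider the projection morphism
$$
\Phi_N:N\otimes q_*\omega\to q_*(q^*N\otimes\omega).
$$
By Proposition~\ref{pbf}, its source is $\bigoplus_IN(d-|I|)[2d-2|I|]$. On the
summand indexed by $I$, it is pullback followed by multiplication by $h_I$.

\begin{definition}
We say that $N$ is \emph{$P$-local} if $\Phi_N$ is an isomorphism. In that case
we define
$$
\tr_N:q_*(q^*N\otimes\omega)\to N
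$$
as $\Phi_N^{-1}$ followed by the projection to the summand $I=\{1,\dots,d\}$.
\end{definition}

In other words, $\tr_N$ is the coefficient of $h_1\cdots h_d$. We write
$\tr:=\tr_\Lambda$, so that $\tr_N\circ\Phi_N=\id_N\otimes\tr$.

\begin{lemma}\label{trace}
\begin{enumerate}[leftmargin=*]
\item For every morphism $\lambda:N\to N'$ of $P$-local complexes, we have
$$\tr_{N'}\circ\, q_*(q^*\lambda\otimes\omega)=\lambda\circ\tr_N.$$
\item Ind-lisse complexes are $P$-local.
\item Let $u:Y'\to Y$ be any morphism, let $q':P_{Y'}\to Y'$ be the projection,
and let $N\in\sd(Y')$ be $P$-local. Then $u_*N$ is $P$-local, and
$\tr_{u_*N}=u_*(\tr_N)$ under the base change isomorphism
$$
q_*(q^*u_*N\otimes\omega)\simeq u_*q'_*(q'^*N\otimes\omega).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) holds because $\Phi_N$ is natural in $N$. Claim (2) is
Lemma~\ref{proj}. In (3), the base change morphism is an isomorphism by (T1). It
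carries the unit $u_*N\to q_*q^*u_*N$ to $u_*$ of the unit $N\to q'_*q'^*N$. It
also commutes with multiplication by $h_I$, because this class is pulled back
from $P$. Hence it identifies $\Phi_{u_*N}$ with $u_*(\Phi_N)$, summand by
summand.
\end{proof}

\subsection{The class of the diagonal}
Let $\Delta:P\to P\times P$ be the diagonal and let $p_1,p_2$ be the two
projections. Each $p_i$ is of the form $P_Y\to Y$ with $Y=P$, and so has a
trace.

\begin{lemma}\label{diagonal}
There is a morphism $g:\Delta_*\Lambda\to\omega$ in $\sd(P\times P)$ such that,
for $i=1,2$, the composition
$$
\Lambda=p_{i*}\Delta_*\Lambda\xrightarrow{\ p_{i*}g\ }p_{i*}\omega
\xrightarrow{\ \tr\ }\Lambda
$$
is the identity.
\end{lemma}

\begin{proof}
It suffices to find $g$ such that $\Lambda\to\Delta_*\Lambda\to\omega$ is the
class
$$
\xi:=\prod_{k=1}^d(p_1^*h_k+p_2^*h_k)\in H^{2d}(P\times P,\Lambda(d)),
$$
because the top coefficient of $\xi$ with respect to either factor is $1$. The
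diagonal is the common zero locus of sections $s_1,\dots,s_d$, where $s_k$ is
pulled back from the section of $\so(1,1)$ that defines the diagonal of the
$k$-th copy of $\mathbb P^1\times\mathbb P^1$. The product
$c(s_1)\cdots c(s_d):\Lambda_\Delta\to\omega$ lifts $\xi$. By \eqref{closed},
this settles the case $\Lambda=\Z/p^n$.

As $n$ varies, we obtain compatible morphisms
$\Delta_*\Z_p\to\Delta_*\Z/p^n\to\Z/p^n(d)[2d]$. By (T4) and the Milnor exact
sequence, they lift to some $g:\Delta_*\Z_p\to\Z_p(d)[2d]$. Its class agrees
with $\xi$ modulo every $p^n$. It therefore equals $\xi$, by
Proposition~\ref{pbf} applied to $(\mathbb P^1)^{2d}$. For $\Lambda=\Q_p$,
invert $p$ and use (T3).
\end{proof}

\subsection{Duality}

\begin{theorem}[Duality on $P$]\label{core}
Let $S\in\stt$, let $f:P_S\to S$ be the projection, and let $F\in\sd(P_S)$ be
ind-lisse. Then the map
$$
\gamma:\Hom_{P_S}(F,\omega)\to\Hom_S(f_*F,\Lambda),\qquad
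a\mapsto\tr\circ f_*(a),
$$
is bijective.
\end{theorem}

\begin{proof}
We base change $\Delta$, $p_1$, $p_2$ and $g$ to $S$. Lemma~\ref{proj}, applied
to $\Delta$, gives $p_1^*F\otimes\Delta_*\Lambda\simeq\Delta_*F$. Define
\begin{align*}
g_F&:\ \Delta_*F\simeq p_1^*F\otimes\Delta_*\Lambda
\xrightarrow{\ \id\otimes g\ }p_1^*F\otimes\omega,\\
\eta_F&:\ F=p_{2*}\Delta_*F\xrightarrow{\ p_{2*}g_F\ }
p_{2*}(p_1^*F\otimes\omega)\simeq f^*f_*F\otimes\omega,
\end{align*}
where the last isomorphism is base change. Both are natural for all morphisms in
$\sd(P_S)$ between ind-lisse complexes. For $\lambda:f_*F\to\Lambda$, put
$$
\delta(\lambda):=(f^*\lambda\otimes\omega)\circ\eta_F:\ F\to\omega.
$$
We show that $\delta$ is inverse to $\gamma$.

\smallskip
($\bullet$) \emph{The composition $\delta\gamma$.} Lemma~\ref{diagonal} for
$i=2$, twisted by $\omega$, says that
$(f^*\tr\otimes\omega)\circ\eta_\omega=\id_\omega$. No sign occurs, since the
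shift in $\omega$ is even. By the naturality of $\eta$,
$$
\delta\gamma(a)=(f^*\tr\otimes\omega)\circ(f^*f_*a\otimes\omega)\circ\eta_F
=(f^*\tr\otimes\omega)\circ\eta_\omega\circ a=a.
$$

\smallskip
($\bullet$) \emph{The composition $\gamma\delta$.} By Lemma~\ref{trace}(2), the
complex $F$ on $Y'=P_S$ is $P$-local. We identify $P_{Y'}\to Y'$ with $p_1$, so
that the trace of $F$ is a morphism $\tr_F:p_{1*}(p_1^*F\otimes\omega)\to F$.
Projection morphisms are natural and compatible with composition, and
$p_1\Delta=\id$. Therefore $p_{1*}g_F=\Phi_F\circ(\id_F\otimes p_{1*}g)$, and
Lemma~\ref{diagonal} for $i=1$ gives
\begin{equation}\label{one}
\tr_F\circ\,p_{1*}g_F=\id_F\otimes(\tr\circ\,p_{1*}g)=\id_F.
\end{equation}

Now apply Lemma~\ref{trace}(3) with $u=f$. It shows that $f_*F$ is $P$-local,
and that $\tr_{f_*F}$ corresponds to $f_*(\tr_F)$ under
$$
f_*(f^*f_*F\otimes\omega)\simeq f_*p_{2*}(p_1^*F\otimes\omega)
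=f_*p_{1*}(p_1^*F\otimes\omega).
$$
Under the same identification, $f_*\eta_F$ corresponds to
$f_*p_{2*}g_F=f_*p_{1*}g_F$. Hence \eqref{one} yields
$\tr_{f_*F}\circ f_*\eta_F=\id$. Finally, Lemma~\ref{trace}(1), applied to
$\lambda:f_*F\to\Lambda$, gives
\[
\gamma\delta(\lambda)=\tr\circ f_*(f^*\lambda\otimes\omega)\circ f_*\eta_F
=\lambda\circ\tr_{f_*F}\circ f_*\eta_F=\lambda.\qedhere
\]
\end{proof}

\section{Poincar\'e duality for partially proper varieties}

Let $X$ be smooth of pure dimension $d$. We deduce from Theorem~\ref{core}
duality for small opens of $X$ (Proposition~\ref{local}), glue the traces
(Proposition~\ref{glue}), and prove Theorem~\ref{main-sheaf}.

\subsection{Charts}
A \emph{chart} on a variety $U$ is a morphism $t:U\to\mathbb A^d$ that is a
composition of finite \'etale maps and inclusions of wide opens. We regard $t$
as a map to $P$. The restriction of a chart to a wide open is a chart.

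The variety $X$ is covered by wide opens that admit charts. Indeed, its
Berkovich space is quasi-smooth and without boundary (see \cite[Sec.\,8.3]{Hub}
and \cite[App.\,A]{Zav1} for the dictionary). By \cite[Cor.\,5.4.8]{Duc} it is
then smooth in the sense of Berkovich, that is, locally \'etale over
$\mathbb A^d$. And a map that is \'etale in his sense induces, by definition, a
finite \'etale map between suitable open neighborhoods of any point and of its
image \cite[Sec.\,3.1, Sec.\,3.3]{Ber}.

\begin{lemma}\label{chart}
Let $t$ be a chart on $U$.
\begin{enumerate}[leftmargin=*]
\item If $L$ is a local system on $U$, then $t_\natural L$ is ind-lisse.
\item For $Y\in\stt$ and $G\in\sd^+(U_Y)$, there is an isomorphism
$f_{U!}G\simeq f_{P*}t_\natural G$. It is natural in $G$, and compatible with
base change in $Y$ and with shrinking $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S\in{\rm sPerf}_C$ map to $P$. We claim that every quasi-compact subset
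of $U\times_PS$ lies in an open subspace $W$ that is finite \'etale over $S$.
Such a $W$ is again strictly totally disconnected. By induction on the number of
factors of $t$, it is thus enough to prove the claim for a single factor
$V'\to V$ and a map $S\to V$. If $V'\to V$ is finite \'etale, there is nothing
to prove. Suppose that $V'$ is a wide open. The continuous map $|S|\to[V]$
factors through $\pi_0(S)$, because $[V]$ is Hausdorff and each component of $S$
has a generic point. So $V'\times_VS$ is the preimage of an open subset of the
profinite set $\pi_0(S)$. It is therefore a filtered union of open and closed
subspaces of $S$, which proves the claim.

It follows that $(t_\natural L)|_S$ is the filtered colimit of the sheaves
$w_\natural(L|_W)$, for $w:W\to S$ as above. These are local systems, since $w$
is locally a finite disjoint union of isomorphisms.

(2) The diagonal of $t$ is open and closed, so the identity functor is a direct
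summand of $t^*t_\natural$. The projection to this summand is adjoint to a
morphism $\nu:t_\natural\to t_*$, which is compatible with composition and with
base change. It is an isomorphism on every complex $N$ that vanishes outside a
compact set $Z$. For a wide open this follows from \eqref{excision}, and for a
finite \'etale map it is checked after splitting the map locally. The general
case follows by composition, since $t_\natural N$ vanishes outside the compact
set $t(Z)$.

The interiors of the compact sets $Z\subset[U]$ cover $[U]$, so
$\colim_Z\Gamma_ZG\simeq G$. The functor $t_\natural$ preserves colimits, and
(T3) applies to $f_P$. Hence
\[
f_{U!}G=\colim_Zf_{P*}t_*\Gamma_ZG
\xleftarrow[\ \nu\ ]{\sim}\colim_Zf_{P*}t_\natural\Gamma_ZG
\isoto f_{P*}t_\natural G.
\]
The compatibilities follow from those of $\nu$.
\end{proof}

\subsection{Local duality}
A chart $t$ on $U$ defines a trace
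$$
\tr_t:\ f_{U!}\omega\simeq f_{P*}t_\natural t^*\omega\to f_{P*}\omega
\xrightarrow{\ \tr\ }\Lambda,
$$
where the middle arrow is the counit. It is compatible with shrinking $U$ and
with change of coefficients.

\begin{proposition}[Local duality]\label{local}
For every local system $L$ on $U$, cup product followed by $\tr_t$ induces an
isomorphism
$$
f_{U*}L^\vee\isoto\Hhom(f_{U!}(L\otimes\omega),\Lambda).
$$
\end{proposition}

\begin{proof}
Let $S\in{\rm Perf}_C$ and $m\in\Z$, and let $G$ be the pullback of
$L\otimes\omega[-m]$ to $U_S$. On $H^m(S,-)$, our morphism is the map
$$
\Hom_{U_S}(G,\omega)\to\Hom_S(f_{U!}G,\Lambda),\qquad
a\mapsto\tr_t\circ f_{U!}(a).
$$
Put $F=t_\natural G$. By adjunction the source is $\Hom_{P_S}(F,\omega)$, and by
Lemma~\ref{chart}(2) the target is $\Hom_S(f_{P*}F,\Lambda)$. By the definition
of $\tr_t$, the map is then the map $\gamma$ of Theorem~\ref{core}. That theorem
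applies because $F$ is ind-lisse, by Lemma~\ref{chart}(1).
\end{proof}

\subsection{The global trace}
Let $U\subset X$ be a wide open, let $x\in U(C)$, and let $a=(a_1,\dots,a_d)$ be
a regular system of parameters at $x$. Working on a small wide open neighborhood
of $x$ and using \eqref{excision}, we obtain a class
$$
\cl(a):=c(a_1)\cdots c(a_d)\in H^{2d}_{\{x\}}(U,\Lambda(d)).
$$
It defines an element of $H^0(*,f_{U!}\omega)$.

\begin{lemma}\label{point}
For every chart $t$ on $U$, we have $\tr_t(\cl(a))=1$.
\end{lemma}

\begin{proof}
The case of $\Q_p$ follows from that of $\Z_p$, which can be checked modulo
$p^n$. So let $\Lambda=\Z/p^n$.

We first show that $\cl(a)$ does not depend on $a$. It is invariant under
permutations, since the classes $c(a_i)$ have even degree. By the exchange lemma
for bases of $\mathfrak m_x/\mathfrak m_x^2$, it suffices to compare $a$ with a
system $a'=(a_1',a_2,\dots,a_d)$. Shrink $U$ around $x$, and let $i:W\to U$ be
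the smooth curve $a_2=\dots=a_d=0$. Then $\cl(a)$ is the composition
$$
\Lambda_{\{x\}}=\Lambda_{\{a_1=0\}}\otimes\Lambda_W
\xrightarrow{\ c(a_1)\otimes\id\ }\Lambda_W(1)[2]
\xrightarrow{\ c(a_2)\cdots c(a_d)\ }\omega.
$$
By \eqref{closed}, the first arrow is $i_*c(a_1|_W)$. The functions $a_1|_W$ and
$a_1'|_W$ are uniformizers at $x$, so they differ by a unit near $x$. Hence
$c(a_1|_W)=c(a_1'|_W)$, and $\cl(a)=\cl(a')$.

We may therefore take $a_k=t_k-t_k(x)$. Since $t$ is \'etale and $C$ is
algebraically closed, we can shrink $U$ so that $t$ is the inclusion of a wide
open of $\mathbb A^d$. Then $a_k$ is the restriction of a section of the $k$-th
bundle $\so(1)$ on $P$, and $x$ is the only common zero of these $d$ sections.
So $\cl(a)$ maps to $h_1\cdots h_d\in H^{2d}(P,\Lambda(d))$, whose trace is $1$.
\end{proof}

\begin{proposition}[Trace map]\label{glue}
There is a unique element $\Tr_X\in\Hom(f_{X!}\omega,\Lambda)$ that restricts to
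$\tr_t$ for every chart $t$ on a wide open of $X$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of wide opens of $X$ that admit a chart. It is a
covering sieve of $[X]$. By Lemma~\ref{cosheaf},
$$
\R\Hom(f_{X!}\omega,\Lambda)\simeq
\R\lim\nolimits_{U\in\mathcal U}\R\Hom(f_{U!}\omega,\Lambda).
$$
By Proposition~\ref{local}, the term indexed by $U$ is isomorphic to
$\R\Gamma(U,\Lambda)$, so it has no cohomology in negative degrees. Therefore
$\Hom(f_{X!}\omega,\Lambda)=\lim_{U\in\mathcal U}\Hom(f_{U!}\omega,\Lambda)$.

It remains to show that two charts $t,t'$ on the same $U$ have the same trace.
By Proposition~\ref{local}, $\tr_{t'}=\tr_t\circ f_{U!}(e)$ for some
$e\in H^0(U,\Lambda)$. The function $e$ is locally constant, because $U$ is
locally connected. Evaluating on the class of a point and using
Lemma~\ref{point}, we find that $e(x)=1$ for all $x\in U(C)$. Hence $e=1$.
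\end{proof}

\subsection{Global duality}

\begin{proof}[Proof of Theorem~\ref{main-sheaf}]
For a wide open $U\subset X$ and a compact set $Z\subset[U]$, consider the
pairing
$$
f_{U*}L^\vee\otimes f_{U*}\Gamma_Z(L\otimes\omega)\xrightarrow{\ \cup\ }
f_{U*}\Gamma_Z\omega\to f_{X!}\omega\xrightarrow{\ \Tr_X\ }\Lambda.
$$
It is functorial for enlarging $Z$ and for shrinking $U$ around $Z$. Passing to
the colimit over $Z$, we obtain a morphism of $\sd(*)$-valued presheaves on
$[X]$,
$$
\gamma_U:\ f_{U*}L^\vee\to\Hhom(f_{U!}(L\otimes\omega),\Lambda).
$$
Its source is a sheaf, and so is its target, by Lemma~\ref{cosheaf}. By
Propositions~\ref{local} and~\ref{glue}, $\gamma_U$ is an isomorphism for every
$U$ in the covering sieve $\mathcal U$. Hence
$\gamma_X=\R\lim_{U\in\mathcal U}\gamma_U$ is an isomorphism.
\end{proof}

\begin{remark}\label{natural}
By the uniqueness in Proposition~\ref{glue}, $\Tr_X$ and $\gamma_X$ are
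compatible with restriction to wide opens and with isomorphisms of pairs
$(C,X)$. In particular, they are Galois equivariant when $(X,L)$ is defined over
$K$.
\end{remark}

\begin{corollary}\label{any-trace}
Let $\Lambda=\Q_p$. Let $\tau:f_{X!}\omega\to\Q_p$ be any morphism that is
nonzero on each connected component of $X$. Then Theorem~\ref{main-sheaf} holds
with $\tau$ in place of $\Tr_X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main-sheaf}, $\tau=\Tr_X\circ f_{X!}(e)$ for a locally constant
function $e$ on $X$. The hypothesis says that $e$ is invertible. The duality map
defined by $\tau$ is $\gamma_X\circ e$.
\end{proof}

\section{Poincar\'e duality in Topological Vector Spaces}\label{sec-TVS}

It remains to translate Theorem~\ref{main-sheaf} into the language of
\cite{CN} and \cite{CGN}. In this section $\Lambda=\Q_p$.

\subsection{Topological Vector Spaces}
The category ${\rm sPerf}_C$ is enriched in condensed sets: for a profinite set
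$T$, a $T$-point of the space of maps from $S'$ to $S$ is a map
$S'\times T\to S$. Enriched presheaves can be described as follows. Let
$\mathcal E$ be the category of pairs $(S,T)$, with $S\in{\rm sPerf}_C$ and $T$
profinite, in which a morphism $(S',T')\to(S,T)$ is a pair of maps
$S'\times T'\to S$ and $T'\to T$. An enriched presheaf of condensed abelian
groups on ${\rm sPerf}_C$ is the same as an abelian presheaf on $\mathcal E$
that is a sheaf in the variable $T$.

Let $\underline\sd$ be the derived $\infty$-category of modules over the
enriched presheaf of rings $\Q_p:(S,T)\mapsto\mathcal C(|S|\times T,\Q_p)$. The
complexes with solid values form a full subcategory, stable under limits,
colimits and internal Hom's. This subcategory is the category of TVS's used in
\cite{CGN}; see \cite[Sec.\,3]{CN}.

There is a functor $\pi_*:\sd(*)\to\underline\sd$, given on derived sections by
$$
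(\pi_*G)(S,T)=\R\Gamma(S\times T,G).
$$
By (T2)--(T4), the sheaf $\Q_p$ has no higher cohomology on $S\times T$, so
$\pi_*\Q_p=\Q_p$. The condensed and enriched structures on \eqref{def-R} are
obtained by replacing $S$ with $S\times T$. Moreover, the compact sets $[U]$,
for $U\subset X$ a quasi-compact open, are cofinal among all compact subsets of
$[X]$. Hence \eqref{shriek} and (T3) give
\begin{equation}\label{identify}
\mathbb R_{\proeet}(X,\Q_p)=\pi_*f_{X*}\Q_p,\qquad
\mathbb R_{\proeet,c}(X,\Q_p)=\pi_*f_{X!}\Q_p.
\end{equation}
These complexes have solid values: by pro-\'etale descent, their values are
built from the Banach spaces $\mathcal C(|S'|,\Q_p)$, $S'\in{\rm sPerf}_C$, by
limits and colimits.

The next lemma, and the idea of its proof, are due to Colmez--Nizio{\l}
\cite[Th.\,1.1(1)]{CN}.

\begin{lemma}\label{yoneda}
For $F,G\in\sd(*)$, the canonical morphism
$\pi_*\Hhom(F,G)\to\Hhom(\pi_*F,\pi_*G)$ is an isomorphism.
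\end{lemma}

\begin{proof}
On any site, sheafification is exact and monoidal, so the derived inclusion of
sheaves into presheaves is fully faithful and preserves internal Hom's. We may
therefore work with complexes of presheaves of $\Q_p$-modules on
${\rm sPerf}_C$ and on $\mathcal E$. There $\pi_*$ is precomposition with
$(S,T)\mapsto S\times T$. It preserves colimits and tensor products, and it
sends the free module $\Q_p[S]$ to $\Q_p[(S,{\rm pt})]$.

In $\mathcal E$ we have $(S,T)=(S,{\rm pt})\times(*,T)$. So the value of our
morphism at $(S,T)$ is the map
$$
\R\Hom(F'\otimes\Q_p[*\times T],G)\to
\R\Hom(\pi_*F'\otimes\Q_p[(*,T)],\pi_*G)
$$
for $F'=F\otimes\Q_p[S]$. This map is an isomorphism for every $F'$. Indeed,
both sides turn colimits in $F'$ into limits, so we may take $F'=\Q_p[S']$. By
the Yoneda Lemma, the map is then the identity of $G(S'\times T)$.
\end{proof}

\subsection{Topological duality}

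\begin{proof}[Proof of Theorem~\ref{main}]
Apply $\pi_*$ to Theorem~\ref{main-sheaf} with $L=\Q_p$. By \eqref{identify} and
Lemma~\ref{yoneda}, we obtain
$$
\mathbb R_{\proeet}(X,\Q_p)\isoto\pi_*\Hhom(f_{X!}\omega,\Q_p)\isoto
\R\Hhom_{\rm TVS}\big(\mathbb R_{\proeet,c}(X,\Q_p(d))[2d],\Q_p\big).
$$
The composition is adjoint to the cup product followed by $\pi_*\Tr_X$. It is
natural by Remark~\ref{natural}.
\end{proof}

\begin{remark}
The duality map of \cite[Sec.\,6.3]{CGN} is obtained in the same way, from a
trace $f_{X!}\omega\to\Q_p$ constructed by syntomic methods. On $C$-points that
trace is compatible with Berkovich's \cite[Prop.\,7.17]{AGN}, so it is nonzero
on each connected component. Corollary~\ref{any-trace} and Lemma~\ref{yoneda}
then show that this particular map is a quasi-isomorphism as well. The proof of
Theorem~\ref{main} does not use this comparison.
\end{remark}

\end{document}
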